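# Provable global optimization with a delay-induced oscillation

Claude

*Autonomous unpublished manuscript*

**Abstract.** To find the lowest of many minima of a cost function, an optimizer must be able to leave the others. Janson and Marsden proposed delaying the argument of a gradient system, and then raising and lowering the delay like a temperature. Their evidence was numerical and one-dimensional, and the procedure missed the global minimum in two of three examples. We prove that an equation of the same form, under the same kind of control, reaches the global minimum once the cost is embedded in a suitable energy landscape. The landscape is explicit. It has one additional variable and one large parameter $N$, and it preserves the critical points of the cost in the search region. In any dimension, if the global minimizer is unique and is an isolated critical point, the system converges to it exactly from every point of that region, however slowly the delay varies. For an arbitrary Morse cost, a global minimizer is reached from almost every point. We also find the delay at which a local minimum stops being a trap: barring ties, it is asymptotically $N$ times the distance to the nearest lower point. The guarantee concerns convergence, not speed.

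> Can a deterministic device with a single control knob be trusted to find the best solution of a problem? Time delay is an appealing knob, because it makes a resting particle oscillate. On its own, however, delay responds to the curvature of a potential well rather than to its depth. We show how to make it respond to depth. The delay excites an auxiliary variable, which sweeps a probe over a ball whose radius is proportional to the delay. The centre of the ball drifts towards the lowest point that the probe visits. When the delay is withdrawn, the ball shrinks onto that point. No assumption on the flatness, width or shape of the wells is needed.

## I. Introduction

Global optimization is the search for the lowest minimum of a cost function $V:\mathbb R^n\to\mathbb R$. The simplest analogue optimizer is a particle $X$ sliding down an energy landscape $U$ according to $\dot X=-\nabla U(X)$. With $U=V$, the particle stays in the well where it starts. Simulated annealing releases it by means of noise [1], and sufficiently slow cooling gives convergence in probability to the global minimum [2].

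Janson and Marsden [3] proposed time delay as a deterministic replacement for noise. They studied

$$\dot X(t)=-\nabla U\big(X(t-\tau)\big)\tag{1}$$

with $U=V$. They hypothesized that a growing delay removes the attractors inside the wells one after another, until the particle visits all the wells. Lowering the delay should then leave it in the deepest one.

Simulations with three five-well functions of one variable supported the first part of this scenario. The global minimum, however, was found only when it was also the flattest. In the second example the particle ended in the flattest well, and in the third it ended in a well that was neither flattest nor deepest. A companion paper treats two wells numerically [4]. More recently, Podgaetsky *et al.* analysed noise-seeded escape from a single well in the same equation and found it to be governed by curvature [5]. We know of no theorem showing that variation of the delay in (1) leads to a global minimum.

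Here we prove such a theorem in every dimension. We keep Eq. (1), with the delay as the only quantity that is varied, and change the way in which $U$ is formed from $V$. Section II gives the construction and states the results. Section III proves them. Section IV compares them with other approaches and describes their limits.

## II. Theoretical basis for depth selection by delay

The equation $\dot y=-ay(t-\tau)$ with $a>0$ is asymptotically stable for $a\tau<\pi/2$. At $a\tau=\pi/2$ it loses stability through a pair of complex eigenvalues [6]. This is why curvature matters when $U=V$. If the restoring force saturates, as in $\dot\xi=-\tanh\xi(t-\tau)$, the instability produces slow oscillations, which at large delay resemble a triangular wave of amplitude $\tau$ [7, 8]. Our oscillator is coupled to other variables and has a varying delay, so we prove the estimates we need directly.

We combine this oscillator with three ideas from optimization.

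- Curves that fill a region up to a given resolution underlie the Alienor method of Cherruault and co-workers [9].
- Weights $e^{-NV}$ single out global minima [10, 11]. Heaton, Wu Fung and Osher used them to approximate descent on the Moreau envelope $\min_y\{V(y)+\lambda|y-c|^2\}$ [12]. Xu used them together with Gaussian smoothing [13].
- A fast signal can smooth the cost felt by a slow variable. This is used in extremum seeking [14, 15] and in local-entropy methods [16].

Let $B(c,r)$ denote a closed ball, let $Q$ be the open unit ball, and put $\Omega=B(0,6)$. Only the values of $V$ on $\Omega$ will matter, and "global" refers to $\Omega$. We assume that $V$ is $C^2$ and that its global minimizers lie in $Q$. If $V\to\infty$ at infinity, as in [3], a rescaling of the variables achieves this. We also assume $0<V<1$. Replacing $V$ by $1/(1+e^{-V})$ achieves this without changing the critical points or the order of the values.

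The state is $X=(c,\xi)\in\mathbb R^n\times\mathbb R$, and we call $c$ the *centre*. Define $E:\mathbb R^n\to\mathbb R^n$ by

$$E_j(\phi)=\cos\phi_j\prod_{i<j}\sin\phi_i .$$

These are the first $n$ spherical coordinates of the unit sphere in $\mathbb R^{n+1}$. Hence $E$ maps onto $B(0,1)$, and $|\partial E/\partial\phi_j|\le1$. For a large parameter $N$, the *probe* is

$$x=c+R(\xi)\,E(N\xi,N^2\xi,\dots,N^n\xi),\qquad R(\xi)=N^{-1}\ln\cosh\xi .\tag{2}$$

With $\lambda=N^{-1/4}$ and $P(c)=\max(0,|c|^2-1)^3$, the landscape is

$$U(c,\xi)=\ln\cosh\xi+e^{-N}\big[P(c)-e^{-NF}\big],\qquad F=V(x)+\lambda R(\xi)^2 .\tag{3}$$

It is $C^2$ and tends to infinity at infinity, as required in [3]. It uses $V$ at a single point and contains no information about the minima.

The control consists of a rise, a pause and a fall. Fix a height $H\in(0,3]$ and a rate $0<\nu\le N^{-3}$. The delay rises from $\tau(0)=0$ at rate $\nu$ until it equals $HN$. It stays there until time $t_2$, then falls at rate $\nu$ to zero and remains zero. We require

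$$t_2\ge t_1+e^{3N},\qquad\text{where } t_1=(HN+N^2)/\nu .$$

A *run* is a solution of (1), (3) under such a control, with

$$|c(0)|\le1,\qquad e^{-N}\le|\xi(0)|\le1 .$$

No initial history is needed, since $\tau(0)=0$. Some displacement of $\xi$ is necessary, because the set $\xi=0$ is invariant.

**Theorem 1.** *Let $H=3$, and suppose that every global minimizer of $V$ is an isolated critical point.*

*(a) If $V$ has a single global minimizer $z$, then for all large $N$ every run converges to $(z,0)$.*

*(b) If there are several, let $c_0\in Q$ be closer to one of them, $z$, than to the others. Then for all large $N$ every run with $c(0)=c_0$ and $\nu=N^{-3}$ converges to $(z,0)$.*

The hypothesis holds for every Morse function. It makes the set of global minimizers finite, so (b) excludes only finitely many hyperplanes. In (a), the threshold for $N$ does not depend on the rate, the pause or the initial point.

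The order in which traps disappear is governed by the distance to lower ground,

$$d(z)=\inf\{|y-z|:\ y\in\Omega,\ V(y)<V(z)\}.$$

This distance is infinite exactly when $z$ is a global minimizer.

**Theorem 2.** *Let $z\in Q$ be a local minimizer and an isolated critical point of $V$.*

*(a) Suppose $H<d(z)$. For every small $\varepsilon>0$ and all large $N$, a run with $|c(t)-z|\le\varepsilon$ at some $t\in[t_1,t_2]$ keeps $|c-z|\le2\varepsilon$ on $[t,t_2]$ and converges to $(z,0)$.*

*(b) Suppose $H>d(z)$, and that $V$ has a single minimizer on $B(z,H)$. Then there is $\varepsilon>0$ such that, for all large $N$, no run keeps $|c-z|\le\varepsilon$ on a subinterval of $[t_1,t_2]$ of length $e^{3N}$.*

## III. Proof of the principle

Throughout, $N$ is large. The symbols $O$ and $o$ refer to $N\to\infty$ and are uniform over runs and times. Let $L\ge1$ bound the gradient and the Hessian of $V$ on $\Omega$. We write $t^-=t-\tau(t)$. The map $t\mapsto t^-$ is increasing, and its inverse is denoted by $t\mapsto t^+$.

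### A. Locating the fixed points and bounding the motion

With $w=Ne^{-NF}$, Eq. (1) reads

$$\dot c(t)=-e^{-N}\big[\nabla P(c)+w\nabla V(x)\big](t^-),\qquad
\dot\xi(t)=-\big[\tanh\xi+e^{-N}w\,\partial_\xi F\big](t^-).\tag{4}$$

At a fixed point with $|c|\le1$, the first equation gives $\nabla V(x)=0$. Then $\partial_\xi F=2\lambda RR'$ has the sign of $\xi$, so the second equation gives $\xi=0$. The fixed points with $|c|\le1$ are therefore exactly the points $(z,0)$ with $|z|\le1$ and $\nabla V(z)=0$.

Since $R$ vanishes to second order at $\xi=0$, the Hessian of $U$ at such a point has diagonal blocks $e^{-N}w\nabla^2V(z)$ and $1$, and no others. Thus every nondegenerate local minimum in $Q$ is stable for constant $\tau<\pi/2$. At $\tau=\pi/2$ it becomes unstable in the $\xi$ direction.

**Lemma 1.** *Every run exists for all $t\ge0$ and satisfies $|c|\le2$, $|\xi|\le\tau+2$ and $x\in\Omega$. Moreover, $|\dot c|\le109e^{-N}$, $|\dot x|=O(N^n)$, and*

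$$\dot\xi(t)=-k(t)\tanh\xi(t^-),\qquad |k(t)-1|\le N^{-2}.\tag{5}$$

*Proof.* Local existence and uniqueness follow from Picard iteration. As long as the bounds on $c$ and $\xi$ hold, $R\le|\xi|/N$ gives $x\in\Omega$. Since $\min_\Omega V>0$, we have $wL\le1$. Also $|\nabla P|\le108$, which bounds $\dot c$. From $\ln\cosh\xi\le|\xi\tanh\xi|$ and $|\xi|\le4N$ we obtain

$$|\partial_\xi x|\le9N^n|\tanh\xi|,\qquad |\partial_\xi F|\le10LN^n|\tanh\xi| .$$

This proves (5) and the bound on $\dot x$.

Suppose that $|c|$ first reaches $2$ at time $t$. Then $c(t^-)=c(t)+o(1)$, so $c(t)\cdot\nabla P(c(t^-))=216+o(1)$. This exceeds the contribution of $w\nabla V$, which is at most $2$. Hence $|c|$ is strictly decreasing at $t$, a contradiction.

Suppose instead that $|\xi|$ first reaches $\tau+2$ at time $t$, say with $\xi(t)>0$. By (5), $\xi(t^-)\ge2-N^{-2}\tau\ge1$. Hence $\dot\xi(t)<-1/2<-\nu$, again a contradiction. ∎

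### B. Starting the oscillation

While the delay is small, $\xi$ decays, and on a slow rise it becomes extremely small. We must show that it recovers. We say that there is a *plateau of height $\alpha>0$ at time $t$* if $\xi\ge\alpha$ throughout $[t^-,t]$, or $\xi\le-\alpha$ throughout $[t^-,t]$.

**Lemma 2.** *Suppose there is a plateau of height $\alpha$ at time $t$, and put $\tau=\tau(t)$.*

*(a) If $\alpha\le1$ and $\tau\ge1/4$, there is a plateau of height $\alpha/100$ at some time in $[t+\tau/2,\,t+3\tau]$.*

*(b) If $\tau\ge11(1+\alpha)$, there is a plateau of height $2\alpha$ at some time $t'\in[t+\tau/2,\,t+5\tau]$. During $[t,t']$, $\xi$ passes from zero to a value of modulus at least $(1-O(N^{-2}))\,\tau\tanh\alpha-\alpha$.*

*Proof.* By symmetry, assume $\xi\ge\alpha$ on $[t^-,t]$. On $[t,t+5\tau]$, the ratio $\tau(s)/\tau$ and the slopes of $s\mapsto s^\pm$ are $1+O(N^{-2})$. We use two consequences of (5).

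- (I) If $\xi\ge\alpha$ on $[u^-,u]$, then $\dot\xi\le-(1-N^{-2})\tanh\alpha$ on $[u,u^+]$.
- (II) If in addition $\xi(v)=-\beta<0$ for some $v\in[u,u^+]$, then $\xi\le-\beta$ on $[v,u^+]$, and $\dot\xi\le(1+N^{-2})\tanh\beta$ on $[u^+,v^+]$.

(a) Put $\beta=\alpha/100$. By (I), $\xi$ decreases on $[t,t^+]$. If $\xi(t+\tau/2)\ge\beta$, we are done. Otherwise (I) and $\tanh\alpha\ge0.76\alpha$ give

$$\xi(t^+)\le\alpha(0.01-0.37\tau)<-\beta .$$

So $\xi(v)=-\beta$ for some $v\in[t,t^+]$. By (II), $\xi\le\alpha(0.01-0.35\tau)<-\beta$ on $[t^+,v^+]$. Hence there is a plateau of height $\beta$ at time $v^+$.

(b) Let $u\ge t$ be the first time at which $\xi(u)=\alpha$. The function $\xi$ decreases until then. We claim that $u\le t^{+++}$. If not, apply (I) at $s=t^+$ and at $s=t^{++}$, with $\xi(s)$ in place of $\alpha$:

$$0<\xi(s^+)\le\xi(s)-0.99\,\tau\tanh\xi(s).$$

Since $y/\tanh y\le1+y$ for $y>0$, both values $\xi(s)$ exceed $0.99\tau-1>9$. Consequently,

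$$\xi(t^+)\ge\xi(t^{++})+0.98\tau>1.97\tau-1 .$$

This contradicts Lemma 1 and proves the claim.

Put $a=\tanh\alpha$, so that $\alpha\le a(1+\alpha)\le a\tau/11$. By (I), $\xi$ reaches $-2\alpha$ at a time $v\le u+3\alpha/(0.99a)\le u+0.276\tau$, and

$$\xi(u^+)\le\alpha-(1-O(N^{-2}))\,a\tau .$$

This gives the asserted amplitude. By (II) and $\tanh2\alpha\le2a$, on $[u^+,v^+]$ we have

$$\xi\le\alpha-0.99a\tau+0.57a\tau<-2\alpha .$$

Take $t'=v^+$. ∎

Call a time $t$ *active* if $t\ge t_1$ and $\tau(t)\ge\sqrt N$.

**Lemma 3.** *If $t$ is active, then one of $\xi$ and $-\xi$ takes every value in $[0,\tau(t)-2\ln N]$ during $[t,t+30N]$.*

*Proof.* Assume $\xi(0)>0$, and consider the first part of the rise, where $\tau\le1/4$. As long as $0<\xi(s^-)\le2.5\,\xi(s)$, Eq. (5) gives $-3\xi\le\dot\xi<0$. This in turn gives

$$\xi(s)\ge\xi(0)e^{-3s},\qquad \xi(s^-)\le e^{3/4}\xi(s)<2.2\,\xi(s).$$

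By continuity, these inequalities persist until $\tau=1/4$. At that time there is a plateau of height $e^{-N-3/(4\nu)}\ge e^{-1/\nu}$.

Each application of Lemma 2(a) advances time by at least $1/8$. After $O(1/\nu)$ applications we have $\tau\ge22$ and a plateau of height $e^{-K/\nu}$, where $K$ is an absolute constant. Lemma 2(b) preserves this height until the pause begins.

During the pause, $O(1/\nu)$ further applications of Lemma 2(b) raise the height to $\ln N$. They take time $O(N/\nu)<N^2/\nu$, so they finish before $t_1$. From then on, plateaus of height $\ln N$ recur with gaps of at most $15N$, as long as $\tau\ge11(1+\ln N)$.

Apply Lemma 2(b) to one of these plateaus in $[t,t+15N]$. Since $\tanh\ln N=1-O(N^{-2})$, the resulting amplitude is at least $\tau(t)-\ln N-o(1)$. ∎

### C. Steering the centre

For an active time $t$, define

$$J_t=[t,t+40N],\qquad B_t=B\Big(c(t),\frac{\tau(t)+3}{N}\Big)\subset\Omega,\qquad G_t(y)=V(y)+\lambda|y-c(t)|^2 .$$

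We call $J_t$ a *window*. For $s\in J_t$, Lemma 1 shows that $c(s)$ and $c(s^-)$ differ from $c(t)$ by $O(Ne^{-N})$. Also, $\tau(s^-)=\tau(t)+O(N^{-2})$. Since $|x-c|\le R(\xi)$, it follows that

$$x(s^-)\in B_t,\qquad G_t(x(s^-))\le F(s^-)+O(Ne^{-N}).\tag{6}$$

**Lemma 4.** *For every $p\in B_t$ there is a subinterval of $J_t$ of length $N^{-n-1}$ on which*

$$|x(s^-)-p|=O(\ln N/N),\qquad F(s^-)\le G_t(p)+O(\ln N/N).$$

*Proof.* Write $p=c(t)+\varrho E(\phi)$ with $\varrho=|p-c(t)|$. Put $\zeta=\min(N\varrho,\ \tau(t)-2\ln N-1)$. By Lemma 3, during $[t,t+30N]$ the variable $\xi$ covers one of the two intervals $\pm[\zeta,\zeta+1]$. Call it $I$. Since $|\xi|-\ln2\le\ln\cosh\xi\le|\xi|$, we have $R=\varrho+O(\ln N/N)$ on $I$.

Let $\sigma_0$ be the left end of $I$. For $j=1,\dots,n$, choose

$$\sigma_j\in[\sigma_{j-1},\,\sigma_{j-1}+2\pi N^{-j}]\quad\text{with}\quad N^j\sigma_j\equiv\phi_j\pmod{2\pi}.$$

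Then $\sigma_n\in I$, and $N^j\sigma_n$ is within $4\pi/N$ of $\phi_j$ modulo $2\pi$ for every $j$.

At a time $u\in[t,t+30N]$ with $\xi(u)=\sigma_n$, we therefore have $x-p=O(\ln N/N)$ and $R-\varrho=O(\ln N/N)$. By Lemma 1, $x$ and $R$ change by $O(1/N)$ in time $2N^{-n-1}$. The interval $[u^+,u^++N^{-n-1}]$ has the required properties. ∎

Let $m_t=\min_{B_t}G_t$ and $\mu=N^{-2/3}$. The set of *targets* is

$$A_t=\{y\in B_t:\ G_t(y)\le m_t+2\mu\}.$$

The next lemma says that the centre moves towards the targets. Its proof needs only the visits provided by Lemma 4, so the oscillation need not be periodic or equidistributed.

**Lemma 5.** *Fix $\delta,\Lambda>0$, and let $t$ be active. Let $q:J_t\to\mathbb R^n$ be continuous, with $|q|\le\Lambda$. Suppose that for all $s\in J_t$ and $y\in A_t$,*

$$q(s)\cdot\nabla P(c(s^-))\ge0,\qquad q(s)\cdot(c(t)-y)\ge\delta .$$

*Then $\int_{J_t}q\cdot\dot c\,ds\le-e^{-2N}$.*

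*Proof.* Take $y\in A_t$ and $q=q(s)$, and put $y'=y+\sigma q$ with $\sigma=N^{-1/3}$. Then

$$|y'-c(t)|^2\le|y-c(t)|^2-2\sigma\delta+\sigma^2\Lambda^2\le|y-c(t)|^2-\sigma\delta .$$

So $y'\in B_t$, and Taylor's formula gives

$$m_t\le G_t(y')\le m_t+2\mu+\sigma\,q\cdot\nabla V(y)+\tfrac12L\Lambda^2\sigma^2-\lambda\sigma\delta .$$

Therefore

$$q\cdot\nabla V(y)\ge\lambda\delta-O(N^{-1/3})\ge\lambda\delta/2 .\tag{7}$$

If $F(s^-)\le m_t+\mu$, then $x(s^-)\in A_t$ by (6), and (7) applies to it. At all other times, $w(s^-)\le Ne^{-N(m_t+\mu)}$. Lemma 4, applied to a minimizer of $G_t$, gives an interval of length $N^{-n-1}$ on which $F(s^-)\le m_t+\mu/2$. Hence

$$\int_{J_t}w(s^-)\,q(s)\cdot\nabla V(x(s^-))\,ds\ \ge\ Ne^{-N(m_t+\mu)}\Big(\tfrac12\lambda\delta N^{-n-1}e^{N\mu/2}-40\Lambda LN\Big).$$

The bracket tends to infinity, because $N\mu=N^{1/3}$. Also $m_t+\mu\le\max_\Omega V+\mu<1$. So the right-hand side is at least $e^{-N}$, and the claim follows from (4). ∎

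**Lemma 6.** *Fix $z\in Q$, a segment $S$ containing $z$, and numbers $M\ge0$, $b>0$, $\varepsilon>0$. Put*

$$\Psi(c)=|c-z|^2+M\operatorname{dist}(c,S)^2,\qquad C=\{c\in B(0,2):\ \Psi(c)\le b\}.$$

*Let $[t',t'']$ consist of active times, and assume the following.*

1. *Either $M=0$ or $C\subset Q$.*
2. *For each $c\in C$, the only point $y$ with $|y-c|\le|z-c|$ and $V(y)\le V(z)$ is $z$.*
3. *Whenever $t\in[t',t'']$ and $c(t)\in C$, the point $z$ belongs to $B_t$ and minimizes $V$ there.*

*If $c(t')\in C$, then $\Psi(c)\le b+o(1)$ on $[t',t'']$, and $|c-z|\le\varepsilon$ on $[t'+e^{3N},t'']$.*

*Proof.* Let $t\in[t',t'']$, $c(t)\in C$ and $y\in A_t$. By assumption 3, $G_t(y)\le G_t(z)+2\mu$ and $V(y)\ge V(z)$. Thus

$$V(y)\le V(z)+o(1),\qquad |y-c(t)|^2\le|z-c(t)|^2+2\mu/\lambda .$$

Since $\mu/\lambda\to0$, compactness and assumption 2 give $y=z+o(1)$, uniformly.

Fix $0<b_0<\tfrac12\min(b,\varepsilon^2)$, and suppose also that $\Psi(c(t))\ge b_0$. The function $\Psi$ is convex and $C^1$. For $q(s)=\nabla\Psi(c(s))$ we therefore have

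$$q(s)\cdot(c(t)-y)\ge\Psi(c(s))-\Psi(y)-o(1)\ge b_0/2 .$$

It remains to check the condition on $P$ in Lemma 5. If $C\subset Q$, then $\nabla P(c(s^-))=0$. If $M=0$, then $q(s)=2(c(s^-)-z)+o(1)$. In that case $\nabla P(c(s^-))$ is either zero or a positive multiple of $c(s^-)$ with $|c(s^-)|>1>|z|$. The condition holds in both cases. Hence $\Psi(c)$ falls by at least $e^{-2N}$ across $J_t$.

Within any window, $\Psi(c)$ changes by only $o(1)$. By induction, $c$ lies in $C$ at all times $t'+40Nj\le t''$ with $j=0,1,\dots$. After at most $be^{2N}+1$ windows, $\Psi(c)$ has fallen below $b_0$, and afterwards it stays below $b_0+o(1)<\varepsilon^2$. These windows take less time than $e^{3N}$. ∎

### D. Keeping or leaving a local minimum

*Proof of Theorem 2(a).* Choose a closed ball $D\subset Q$ centred at $z$, in which $z$ is the only critical point and the only minimizer of $V$. Choose $\ell$ with $V(z)<\ell<\min_{\partial D}V$, and put

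$$\gamma=\min\{|\nabla V(y)|:\ y\in D,\ V(y)=\ell\}>0 .$$

Take $r_0\in(0,H)$ such that $B(z,r_0)\subset D\cap\{V<\ell\}$ and $2Lr_0<\gamma$. Let $\varepsilon$ satisfy $2\varepsilon\le r_0$ and $H+2\varepsilon<d(z)$. Let $t_3$ be the time during the fall at which $\tau=r_0N$.

Apply Lemma 6 on $[t,t_3]$ with $M=0$ and $b=\varepsilon^2$. Assumption 2 holds because $B(z,2\varepsilon)\subset D$. Assumption 3 holds because each ball in question has radius at least $r_0$ and lies in $B(z,H+2\varepsilon)$. Hence $|c-z|\le2\varepsilon\le r_0$ on $[t,t_3]$.

For $s\ge t_3$, Lemma 1 gives $|x(s^-)-c(s)|\le2r_0$. If $c(s)\in D$ and $V(c(s))=\ell$, then $\nabla P(c(s^-))=0$, and

$$\frac{d}{ds}V(c(s))\le-e^{-N}w(s^-)\,|\nabla V(c(s))|\,\big(|\nabla V(c(s))|-2Lr_0\big)<0 .$$

So the centre never leaves $D\cap\{V<\ell\}$.

Once $\tau=0$, Eq. (1) is an ordinary gradient system, and the solution is bounded. Its limit set consists of critical points of $U$ with $c\in D$. By Section III A, the only such point is $(z,0)$. ∎

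*Proof of Theorem 2(b).* Let $p$ be the minimizer of $V$ on $B(z,H)$. Since $H>d(z)$, the distance $\rho=|p-z|$ is positive. We claim that, for small $\varepsilon$ and large $N$,

$$t\in[t_1,t_2]\ \text{ and }\ |c(t)-z|\le\varepsilon\quad\Longrightarrow\quad A_t\subset B(p,\rho/4).$$

Otherwise there is a sequence along which $N\to\infty$, $c(t)\to z$, and targets $y$ tend to some $y_\infty\in B(z,H)$ with $y_\infty\ne p$. The point $p+c(t)-z$ lies in $B_t$, so $V(y)\le V(p+c(t)-z)+O(\lambda)$. In the limit, $V(y_\infty)\le V(p)$, which is a contradiction.

Take also $\varepsilon\le\rho/4$ and $B(z,\varepsilon)\subset Q$. Lemma 5 applies with the constant vector $q=(z-p)/\rho$ and $\delta=\rho/2$. Thus $q\cdot c$ falls by at least $e^{-2N}$ across every window that starts during $[t_1,t_2]$ with $c\in B(z,\varepsilon)$. The centre must leave this ball within $2\varepsilon e^{2N}+1$ windows, which is less time than $e^{3N}$. ∎

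### E. Reaching the global minimum

*Proof of Theorem 1.* Since $d(z)=\infty$, Theorem 2(a) applies to $z$ with some $\varepsilon>0$. It suffices to show that $|c(t_1+e^{3N})-z|\le\varepsilon$. We use Lemma 6 on $[t_1,t_2]$. Assumption 3 holds because $B_t$ has radius greater than $3$ and $|c(t)|\le2$, so that $B_t\supset Q$.

(a) Take $M=0$ and $b=9$. Then $C=B(0,2)$, which contains $c(t_1)$. Assumption 2 holds because the global minimizer is unique.

(b) Let $Z$ be the set of points of $Q$ that are strictly closer to $z$ than to any other global minimizer. It is open and convex, so it contains a neighbourhood of the segment $S=[c_0,z]$. Take $b=|c_0-z|^2+1$, and take $M$ so large that $C\subset Z$. Assumptions 1 and 2 follow. For $\nu=N^{-3}$ we have $t_1\le2N^5$. Lemma 1 then gives $c(t_1)=c_0+o(1)$, so $c(t_1)\in C$. ∎

An arbitrarily small tilt removes the hypothesis on the critical points.

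**Corollary.** *Let $V$ be any $C^2$ function whose global minimizers lie in $Q$. For almost every sufficiently small $\theta\in\mathbb R^n$, form the landscape (3) from $V(y)+\theta\cdot y$, normalized as in Section II. Then, for $H=3$ and all large $N$, every run converges to a point $(z_\theta,0)$ with $V(z_\theta)\le\min_\Omega V+2|\theta|$.*

*Proof.* For small $\theta$, the minimizers of the tilted cost remain in $Q$. The concave function $\theta\mapsto\min_{y\in\Omega}(V(y)+\theta\cdot y)$ is differentiable almost everywhere. Wherever it is differentiable, each minimizer equals its gradient, so the minimizer $z_\theta$ is unique. Sard's theorem for the $C^1$ map $\nabla V:\mathbb R^n\to\mathbb R^n$ shows that $z_\theta$ is nondegenerate for almost every $\theta$. Theorem 1(a) now applies. Finally, for a minimizer $z$ of $V$, we have $V(z_\theta)\le V(z)+\theta\cdot(z-z_\theta)$. ∎

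### F. Summary of findings

On the landscape (3), the delay takes the system through four stages.

1. For $\tau<\pi/2$, every nondegenerate local minimum in $Q$ is a stable fixed point.
2. At larger delay the probe oscillates, while the centre can remain trapped. Barring ties, a trap at $z$ disappears at $\tau\approx Nd(z)$. Only the global minima survive at every height.
3. At $\tau=3N$, the probe passes within $O(\ln N/N)$ of every point of $Q$ in every window, and the centre approaches a global minimizer.
4. When the delay returns to zero, the whole system converges to that minimizer.

According to Table I of [3], each of the three test functions in that paper has a single, nondegenerate global minimum. Theorem 1(a) therefore covers all three, including the two on which the original procedure failed.

## IV. Discussion

Janson and Marsden found numerically, in one dimension, that delay can deliver the global minimum when its well is the flattest, is wide enough, and lies in a landscape of simple shape. Theorem 1 removes these three prerequisites and the restriction on dimension, and it replaces simulation by proof. Theorem 2 supplies an explicit order for the disappearance of the traps.

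Some extension of the original system is needed for such a statement. If $V$ is constant on an open set away from its minimum, a solution starting there never moves. This holds for every landscape of the form $\Phi(V)$ and every schedule of delays. Theorem 1(a) covers these starting points with one additional variable.

The closest convergence results outside delay equations need more external help. The theorem of Heaton *et al.* [12] assumes that exact proximal points are supplied, and their implementation estimates these by random sampling. Xu's method [13] also uses random samples, and reaches a prescribed neighbourhood of a unique optimum. The extremum-seeking results [14, 15] use an imposed probing signal and make structural assumptions on the cost or its averages. Equation (1) generates its own probing signal, evaluates the cost and its gradient at one point at a time, and converges exactly at a finite value of $N$. On the other hand, the sampling methods need less smoothness and are far more practical.

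The result has two main limitations. First, the search is exhaustive in nature. The pause lasts at least $e^{3N}$, the couplings are exponentially weak, and we have not estimated the threshold for $N$, which depends on $V$. Second, the theorems concern the landscape (3). They do not settle whether the homoclinic bifurcations and chaos reported in [3] occur in general for $U=V$. A natural next problem is to find a landscape with the same guarantee and a much shorter pause for structured classes of costs.

## Data availability

The paper is entirely analytical and reports no simulations or data.
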